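# LOCALLY OPTIMAL INSCRIBED POLYTOPES ATTAIN THE SHANNON CAPACITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regard $n$ points on a sphere in $\mathbb R^d$ as a code for the Gaussian channel, and suppose that no small displacement of the points lowers the maximal probability of error. We prove that this local condition forces Shannon's global optimum. At every rate below capacity the probability of error is exponentially small. At every rate above capacity the probability of correct decoding has the best possible exponent, and the convex hull of the points approximates the ball asymptotically best in mean width.

&nbsp;

Gordon, Reisner and Schütt [GRS] showed that an inscribed polytope with $n\ge (cd)^{(d-1)/2}$ vertices misses at least the fraction $c'd\,n^{-2/(d-1)}$ of the Euclidean ball. Mankiewicz and Schütt [MS] proved that random vertices give the optimal constant, up to a factor that tends to $1$ with the dimension. For vertices in arbitrary position the right order was found by Gorodzha, Hoehner and Kur [GHK].

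These results say how well the best polytope does. They leave open whether a good configuration can be recognized by a local test. We ask whether every configuration that cannot be improved by a small displacement is already nearly the best one. We answer this for Shannon's problem of placing points on a sphere.

Fix $a>0$ and put $\beta=\sqrt{ad}$. A *code* is a tuple $X=(x_1,\dots,x_n)$ of points on the sphere of radius $\beta$. Let $\varphi$ be the standard Gaussian density and $\gamma_i$ the measure with density $\varphi(y-x_i)$. A *decoder* is a family of measurable functions $\delta_i\ge0$ with $\sum\delta_i=1$. We put
$$
p(X)=\max_{\delta}\ \min_{i}\int\delta_i\,d\gamma_i ,
$$
so that $1-p(X)$ is the maximal probability of error with the best decoder. We call $X$ *locally optimal* if it is a local maximum of $p$. The neighborhood may be arbitrarily small.

By the minimax theorem,
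$$
p(X)=\min_\pi F(X,\pi),\qquad F(X,\pi)=\int\max_i\pi_i\varphi(y-x_i)\,dy, \tag{1}
$$
where $\pi$ runs through the probability vectors. Let $P$ be the convex hull of the unit vectors $x_i/\beta$ and $h_P$ its support function. For uniform $\pi$, $F$ is a multiple of $\int e^{\beta h_P}\varphi$, an exponential mean width of $P$.

Shannon [Sh] showed by random choice that codes with exponentially small error exist at every rate $\frac1d\log n$ below the capacity
$$R_0=\tfrac12\log(1+a).$$
Above capacity $p$ decays exponentially. The method is due to Arimoto [Ar], and the exponent for this channel was determined by Oohama [O].

Less is known about local optima. Balakrishnan [Ba] proved that the regular simplex is locally optimal for the average error. In the related problem of quantization, optimal and locally optimal lattices are known to have isotropic cells ([ZF], [AA]). We know of no earlier result that derives capacity from local optimality.

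The proof has three ingredients. The second variation bounds a weighted surface area of the decoding regions. The concavity theorems of Prékopa and Ehrhard then show that these regions grow slowly when their walls are pushed outward. The entropy power inequality shows that such slow growth is impossible below capacity. Second variations of this kind are familiar for quantizers [PY] and in semi-discrete transport [KMT].

The theorem has limits. It does not treat local optima for the average error or for the symmetric difference metric, and it does not identify the exponent below capacity.

Throughout, $Z$ is a standard Gaussian vector, independent of everything else. $\Phi$ is the normal distribution function and $I=\Phi'\circ\Phi^{-1}$. The differential entropy of a random vector $Y$ is $\operatorname{ent}(Y)$, and $N(Y)=e^{2\operatorname{ent}(Y)/d}/(2\pi e)$ is its entropy power. The normalized measure on the unit sphere is $m$.

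For $\mu\ge1$ with $a\mu(\mu-1)<1$ we put
$$
v=1+a\mu,\qquad s=1-a\mu(\mu-1),\qquad k=\frac{\mu-s}{s},
$$
$$
R(\mu)=\tfrac12\log\frac vs,\qquad D(\mu)=\tfrac12\big(a(\mu-1)^2+s-1-\log s\big).
$$
Both functions are strictly increasing, $R$ from $R_0$ to $\infty$ and $D$ from $0$ to $\infty$. We have
$$
v=s+a\mu^2,\qquad \frac1s+\frac kv=1+k=\frac\mu s. \tag{2}
$$

**Theorem 1.** *Let $a>0$.*

*(i) For every $R<R_0$ there are $c>0$ and $d_0$ such that every locally optimal code in dimension $d\ge d_0$ with $n\le e^{Rd}$ satisfies*
$$1-p(X)\le e^{-cd}.$$

*(ii) Let $R=R(\mu)>R_0$, and let $X_d$ be locally optimal codes with $\frac1d\log n\to R$. Then*
$$
-\frac1d\log p(X_d)\to D(\mu)\qquad\text{and}\qquad\int h_P\,dm\to\sqrt{1-e^{-2R}} .
$$
*No sequence of codes of rate $R$ has a smaller limit on the left or a larger one on the right.*

The first lemma lists the known results that we use. Part (i) follows from [Ca], part (ii) from [Pr] and [E], part (iii) is in [CT], and part (iv) is from [T].

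**Lemma 2.** *(i) Let $\nu$ be the normalized restriction of a translate of the standard Gaussian measure to a convex set with interior points. Every $1$-Lipschitz function $f$ satisfies $\operatorname{Var}_\nu f\le1$ and $\nu(|f-\mathbb E_\nu f|\ge t)\le2e^{-t^2/2}$.*

*(ii) Let $\theta_j$ be finitely many distinct unit vectors and $g(b)=\mathbb P(\langle Z,\theta_j\rangle\le b_j\text{ for all }j)$. Where $g>0$, the functions $\log g$ and $\Phi^{-1}\circ g$ are concave. The derivative $\partial g/\partial b_j$ is the Gaussian area of the $j$-th face, and the sum of these areas is at least $I(g)\ge g(1-g)/2$.*

*(iii) We have $N(Y)\le(\det\operatorname{Cov}Y)^{1/d}$ and $N(rY+\sqrt tZ)\ge r^2N(Y)+t$. For $f\ge0$,*
$$\operatorname{ent}(Y)+\mathbb E\log f(Y)\le\log\int f,$$
*with equality if the density of $Y$ is proportional to $f$.*

*(iv) If the relative entropy of $Y$ with respect to $\sqrt v\,Z$ is $H$, then $\mathbb E|Y-\sqrt v\,Z|^2\le2vH$ for some coupling.*

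The next lemma is Arimoto's bound. We include the short proof.

**Lemma 3.** *Every code satisfies*
$$
\log p(X)\le-dD(\mu)-\frac k{1+k}\big(\log n-dR(\mu)\big).
$$

*Proof.* Let $q=1+k$, let $g$ be the density of $\sqrt v\,Z$, and let $J=\int\varphi(y-x_1)^qg(y)^{1-q}dy$. Bound the maximum in (1) by the $\ell_q$-norm, with $\pi$ uniform, and apply Jensen's inequality with respect to $g$. This gives $p(X)\le n^{-1}(nJ)^{1/q}$.

By (2), the integrand of $J$ is proportional to the density of $\mu x_1+\sqrt s\,Z$. This vector has relative entropy $dD(\mu)$ with respect to $\gamma_1$ and $dR(\mu)$ with respect to $g$. Hence $\log J=-qdD(\mu)+kdR(\mu)$. $\square$

For distinct points $x_i$ and positive weights $\pi_i$ we write
$$
\rho(y)=\max_i\pi_i\varphi(y-x_i),\qquad V_i=\{y:\rho(y)=\pi_i\varphi(y-x_i)\}.
$$
The cells $V_i$ are convex polyhedra. If $W_{ij}=V_i\cap V_j$ has dimension $d-1$, we call it a *wall*. Its outer unit normal with respect to $V_i$ is $\theta_{ij}=(x_j-x_i)/|x_j-x_i|$.

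Let $\nu_i$ be the normalized restriction of $\gamma_i$ to $V_i$, with expectation $\mathbb E_i$. Let $\sigma_i$ be the measure on $\partial V_i$ with density $\varphi(y-x_i)/\gamma_i(V_i)$ with respect to surface area.

**Lemma 4.** *Let $d\ge3$, $n\ge2$, and let $X$ be locally optimal with $p=p(X)$. Then the $x_i$ are distinct, and the minimum in (1) is attained at positive weights with $\gamma_i(V_i)=p$ for all $i$. Moreover $\mathbb E_iy=\mu_ix_i$ for some numbers $\mu_i$. For all vectors $\xi_i\perp x_i$,*
$$
\min_{z\in\mathbb R^n}\sum_{i<j}\frac{\pi_i}{|x_i-x_j|}\int_{W_{ij}}\big(\langle y,\xi_i-\xi_j\rangle+z_i-z_j\big)^2d\sigma_i\ \le\ \sum_i\pi_iQ_i(\xi_i), \tag{3}
$$
*where $Q_i(\xi)=\mu_i|\xi|^2-\mathbb E_i\langle y,\xi\rangle^2$.*

*Proof.* Suppose $x_1=x_2$. In an optimal decoder we may assume $\delta_1=\delta_2=\delta$. Choose a unit vector $\xi\perp x_1$ with $\int\langle y,\xi\rangle\delta\,d\gamma_1=0$. Let $\psi$ be the sign of $\langle y,\xi\rangle$ minus its median with respect to $\delta\,d\gamma_1$.

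Move $x_1$ and $x_2$ along the sphere with velocities $\xi$ and $-\xi$, and decode them with $(1+\psi)\delta$ and $(1-\psi)\delta$. Both probabilities of success start at a value at least $p$ and have derivative $\int\psi\langle y,\xi\rangle\delta\,d\gamma_1>0$. Now distribute a small part of the first decoding function among the remaining points. All $n$ probabilities then exceed $p$, a contradiction.

So the points are distinct. The function $F$ is convex and homogeneous in $\pi$. Its derivative in $\pi_i$ is $\gamma_i(V_i)$ if $\pi_i>0$ and $0$ if $\pi_i=0$. At a minimum every derivative is at least $p>0$, with equality where $\pi_i>0$. Hence all weights are positive and $\gamma_i(V_i)=p$.

No three points of a sphere are collinear, so the hyperplanes separating $V_i$ from the other cells are pairwise non-parallel. The integrals over the walls therefore vary continuously, and $F$ is of class $C^2$ near $(X,\pi)$.

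Move $x_i$ along a great circle with velocity $\xi_i$, and replace $\pi_i$ by $\pi_ie^{\varepsilon z_i}$. At $\varepsilon=0$ the function $\ell_i=\log(\pi_i\varphi(y-x_i))$ has the derivatives
$$
\dot\ell_i=z_i+\langle y,\xi_i\rangle,\qquad\ddot\ell_i=-|\xi_i|^2\langle y,x_i\rangle/\beta^2 .
$$
The wall $W_{ij}$ moves with normal speed $(\dot\ell_i-\dot\ell_j)/|x_i-x_j|$. Thus
$$
\frac{\dot F}p=\sum_i\pi_i\mathbb E_i\dot\ell_i,\qquad
\frac{\ddot F}p=\sum_i\pi_i\mathbb E_i(\dot\ell_i^2+\ddot\ell_i)+\sum_{i<j}\frac{\pi_i}{|x_i-x_j|}\int_{W_{ij}}(\dot\ell_i-\dot\ell_j)^2d\sigma_i .
$$

Consider the quotient $F/\sum\pi_i$. For $\xi=0$ its second derivative is $p$ times the last sum. This is positive unless $z$ is constant, because any two cells are joined by a chain of walls.

By the implicit function theorem and convexity in $\pi$, the function $p(\cdot)$ is of class $C^2$ near $X$. Its first derivative is that of the quotient, and its second derivative is the minimum over $z$ of that of the quotient. The first derivative vanishes, so $\mathbb E_i\langle y,\xi\rangle=0$ for $\xi\perp x_i$. The terms $\pi_iz_i^2$ cancel against the denominator, and nonpositivity of the second derivative is (3). $\square$

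In Lemmas 5 to 8 we consider a sequence of locally optimal codes with
$$
d\to\infty,\qquad n\ge2,\qquad\log n=O(d),\qquad1-p\ge e^{-o(d)}, \tag{4}
$$
and with the weights of Lemma 4. All estimates are uniform in the index $i$. The letters $c$ and $C$ denote positive constants independent of $d$.

Let $y^\perp$ be the component of $y$ orthogonal to $x_i$. We put
$$
s_i=\frac{\mathbb E_i|y^\perp|^2}{d-1},\qquad M_i=N(\nu_i),\qquad S_i=\sigma_i(\partial V_i),
$$
$$
c_{ij}=\min\Big\{\frac1{|x_i-x_j|},\,d\Big\},\qquad k_i=\sum_jc_{ij}\,\sigma_i(W_{ij}).
$$
Since $c_{ij}\ge1/(2\beta)$, Lemma 2(ii) gives
$$
2\beta k_i\ge S_i\ge I(p)/p\ge e^{-o(d)}. \tag{5}
$$

**Lemma 5.** *(i) We have $c\le s_i\le1$, $\ s_i\le\mu_i\le C$, $\ c\le M_i\le s_i^{1-1/d}$, and*
$$
-\frac2d\log p=a(\mu_i-1)^2+s_i-1-\log M_i+O(1/d). \tag{6}
$$

*(ii) There is a sequence $t_d=o(\sqrt d)$ with $t_d\ge d^{1/4}$ such that, for all $1$-Lipschitz functions $f$ and all $t\ge t_d$,*
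$$
\sigma_i(|f-\mathbb E_if|\ge t)\le S_ie^{-t^2/8}.
$$

*Proof.* (i) The forms $Q_i$ are nonnegative by (3). Taking traces gives $s_i\le\mu_i$. Lemma 2(i) and (iii) give $s_i\le1$ and $M_i\le s_i^{1-1/d}$. Formula (6) is the identity $\log p=\operatorname{ent}(\nu_i)+\mathbb E_i\log\varphi(y-x_i)$. Since $p\ge1/n$, the left side of (6) is bounded, and the remaining bounds follow.

(ii) Let $g=\mu_ix_i$ be the center of gravity of $\nu_i$, and let $r_j$ be its distance from the hyperplane of $W_{ij}$. On $V_i$ the distance $u(y)$ from this hyperplane has mean $r_j$, so $\nu_i(u<2r_j)\ge\frac12$. The divergence theorem for the field $\min\{u/(2r_j),1\}\,\varphi(y-x_i)\,\theta_{ij}$ gives
$$
\frac1{4r_j}\le S_i+\mathbb E_i|y-x_i|\le S_i+C\sqrt d .
$$

Let $\chi$ be a $1$-Lipschitz function with values in $[0,1]$ that is $1$ where $|f-\mathbb E_if|\ge t$ and $0$ where $|f-\mathbb E_if|\le t-1$. Apply the divergence theorem to $\chi\,\varphi(y-x_i)\,(y-g)$. The Cauchy–Schwarz inequality and Lemma 2(i) give
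$$
\sum_jr_j\int_{W_{ij}}\chi\,d\sigma_i=\mathbb E_i\big[d\chi+\langle y-g,\nabla\chi\rangle-\chi\langle y-g,y-x_i\rangle\big]\le Cd\,e^{-(t-1)^2/4}.
$$
By (5), therefore,
$$
\int\chi\,d\sigma_i\le Cd\,(S_i+\sqrt d)\,e^{-(t-1)^2/4}\le S_i\,e^{o(d)-(t-1)^2/4}.
$$
This proves (ii). $\square$

The next lemma is the main step. Without the minimum over $z$ in (3) we could simply take a trace. The minimum affects at most $n$ of the $(d-1)n$ directions, but the weights $\pi_i$ may differ by exponential factors, so we must choose carefully which points to move.

**Lemma 6.** *There is a set $B$ of indices with $\sum_{i\in B}\pi_i\ge e^{-o(d)}$ such that*
$$
k_is_i\le(1+o(1))(\mu_i-s_i)\qquad\text{for all }i\in B .
$$

*Proof.* Let $\omega$ be the measure on the walls that equals $c_{ij}\pi_i\sigma_i$ on $W_{ij}$. This expression is symmetric in $i$ and $j$. Put $\omega_i=\omega(\partial V_i)=\pi_ik_i$.

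For $l\in\mathbb Z$ let $n_l$ be the number of indices with $e^{-l-1}<\omega_i\le e^{-l}$. Put $\eta=(\log d)^{-1/2}$ and choose $l$ to maximize $n_le^{-(1-\eta)l}$. Let $A$ be the corresponding set of indices and $w=e^{-l}$. Then
$$
n_{l+j}\le|A|\,e^{(1-\eta)j}\qquad\text{for all }j\in\mathbb Z. \tag{7}
$$
Put $J=\lfloor\frac12\log d\rfloor$ and $H=\{i:\omega_i>we^{-J-1}\}$. Summing (7) we get
$$
|H|\le3|A|\sqrt d,\qquad\sum_{i\notin H}\omega_i\le|A|w\,\frac{e^{-\eta J}}\eta=o(|A|w). \tag{8}
$$
By (7) we also have $n_{l+j}=0$ for $j<-2\log n$. Hence $\sum_i\omega_i\le2\eta^{-1}n^{2\eta}|A|w$. On the other hand $\sum_i\omega_i\ge\min_ik_i\ge e^{-o(d)}$ by (5). Therefore
$$
|A|w\ge e^{-o(d)}. \tag{9}
$$

Put $\kappa_i=(\mu_i-s_i)/(k_is_i)$. Let $A'$ consist of $\lceil|A|/2\rceil$ indices in $A$ with the smallest values of $\kappa_i$, and $B$ of $\lceil|A|/2\rceil$ indices in $A$ with the largest values. We shall prove
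$$
\sum_{i\in A'}\omega_is_i\kappa_i\ge(1-o(1))\sum_{i\in A'}\omega_is_i. \tag{10}
$$
This implies $\kappa_i\ge1-o(1)$ on $B$, which is the asserted inequality. It then follows from Lemma 5(i) that $k_i\le C$, and so $\pi_i\ge cw$, on $B$. Together with (9) this gives the bound on the total weight of $B$.

It remains to prove (10). By Lemma 5(ii), (5) and $c_{ij}\le d$, every $1$-Lipschitz function $f$ satisfies
$$
\omega\big(\{y\in\partial V_i:|f-\mathbb E_if|\ge t_d\}\big)\le2\beta d\,e^{-t_d^2/8}\,\omega_i=o(\omega_i). \tag{11}
$$
Let $\omega'$ be the restriction of $\omega$ to the walls $W_{ij}$ with $i,j\in H$ and to the ball $|y|^2\le\Lambda d$, where $\Lambda$ is a large constant. By (8), and by (11) with $f=|y|$,
$$
\sum_{i\in A'}(\omega-\omega')(\partial V_i)=o(|A|w). \tag{12}
$$

For $i\in A'$ the quadratic form $\xi\mapsto\int_{\partial V_i}\langle y,\xi\rangle^2d\omega'$ on $x_i^\perp$ has trace at most $\Lambda dw$. Discard the eigenvectors of its $\lceil d^{3/4}\rceil$ largest eigenvalues. On the span $L_i$ of the other eigenvectors the form is at most $\Lambda d^{1/4}w|\xi|^2$.

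Let $\Pi_i$ be the orthogonal projection onto $L_i$. By Lemma 2(i),
$$
(\mathbb E_i|\Pi_iy|)^2\ge(d-1)s_i-\lceil d^{3/4}\rceil-1 .
$$
Using (11) with $f=|\Pi_iy|$, then (12) and $s_i\ge c$, we obtain
$$
\sum_{i\in A'}\int_{\partial V_i}|\Pi_iy|^2d\omega'\ge(1-o(1))\,d\sum_{i\in A'}\omega_is_i. \tag{13}
$$

Define an operator $\Psi:\bigoplus_{i\in A'}L_i\to L_2(\omega')$ by $\Psi\xi=\langle y,\xi_i-\xi_j\rangle$ on $W_{ij}$ for $i<j$, where $\xi_i=0$ for $i\notin A'$. The square of its Hilbert–Schmidt norm is the left side of (13). Its operator norm satisfies $\|\Psi\|^2\le2\Lambda d^{1/4}w$.

The functions that equal $z_i-z_j$ on $W_{ij}$ form a subspace of $L_2(\omega')$ of dimension at most $|H|$. Let $\Pi$ be the orthogonal projection onto it. By (8),
$$
\|\Pi\Psi\|_{HS}^2\le|H|\,\|\Psi\|^2\le6\Lambda d^{3/4}|A|w=o(d|A|w).
$$
Since $c_{ij}\le1/|x_i-x_j|$, inequality (3) gives $\|(1-\Pi)\Psi\xi\|^2\le\sum\pi_iQ_i(\xi_i)$. Sum this over an orthonormal basis. As $Q_i\ge0$, its trace on $L_i$ is at most its trace on $x_i^\perp$, which is $(d-1)(\mu_i-s_i)$. Hence
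$$
\|\Psi\|_{HS}^2-o(d|A|w)\le(d-1)\sum_{i\in A'}\pi_i(\mu_i-s_i)=(d-1)\sum_{i\in A'}\omega_is_i\kappa_i .
$$
Together with (13) this is (10). $\square$

We now push the walls outward. Write $V_i=\{y:\langle y-x_i,\theta_{ij}\rangle\le b_{ij}\}$, where $j$ runs through the walls of $V_i$, and put
$$
T_i(y)=\max_j\frac{(\langle y-x_i,\theta_{ij}\rangle-b_{ij})_+}{c_{ij}},\qquad\Delta_i(y)=\log\frac{\rho(y)}{\pi_i\varphi(y-x_i)} .
$$
Let $y\in V_i$ and let $y'$ be arbitrary. The distance by which $y'$ lies beyond the hyperplane of $W_{ij}$ is at most $\Delta_i(y')/|x_i-x_j|$, and also at most $|y'-y|$. Therefore
$$
T_i(y')\le\Delta_i(y')+|y'-y|/d. \tag{14}
$$

**Lemma 7.** *(i) For $q>k_i$ we have $\int e^{-qT_i}d\gamma_i\le p\,q/(q-k_i)$.*

*(ii) Consider indices $i\in B$ for which $\mu_i\to1$ and $s_i\to1$ uniformly. Fix $0<\tau<1$, and put $\lambda=1+\tau ad/(d-1)$ and $\alpha=\tau(1-\tau)ad$. Then, for large $d$,*
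$$
\mathbb P\big(T_i((1-\tau)x_i+\lambda Z)\le\alpha\big)\le e^{-cd}.
$$

*Proof.* (i) By Lemma 2(ii) the function $u\mapsto\log\gamma_i(T_i\le u)$ is concave on $[0,\infty)$. At $0$ it has the value $\log p$ and the derivative $k_i$. So $\gamma_i(T_i\le u)\le pe^{k_iu}$. Integrate this against $qe^{-qu}du$.

(ii) In the notation of Lemma 2(ii) we have $p=g(b)$ with $b=(b_{ij})_j$. The probability in question is $g(b')$, where
$$
b'_{ij}=\lambda^{-1}\big(b_{ij}+\alpha c_{ij}+\tau\langle x_i,\theta_{ij}\rangle\big).
$$
We may assume $g(b')>0$. By concavity,
$$
\Phi^{-1}(g(b'))\le\Phi^{-1}(p)+\frac p{I(p)}\sum_j\sigma_i(W_{ij})(b'_{ij}-b_{ij}). \tag{15}
$$

Put $u=x_i/\beta$, and let $\theta$ denote the outer normal on $\partial V_i$. The divergence theorem gives
$$
\sum_j\sigma_i(W_{ij})\langle x_i,\theta_{ij}\rangle=-(\mu_i-1)ad,
$$
$$
\sum_j\sigma_i(W_{ij})\,b_{ij}=(d-1)(1-s_i)+\int\langle y-x_i,u\rangle\langle u,\theta\rangle\,d\sigma_i .
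$$
The $\nu_i$-mean of $\langle y-x_i,u\rangle$ is $(\mu_i-1)\beta=o(\sqrt d)$. By Lemma 5(ii) and (5), the last integral is $o(\sqrt d)S_i=o(d)k_i$.

By the choice of $\lambda$ and by Lemma 6, $\lambda$ times the sum in (15) is
$$
\alpha k_i-\tau ad(\mu_i-s_i)+o(d)k_i\le\big(-\tau^2ad+o(d)\big)k_i .
$$
Now $pk_i/I(p)\ge1/(2\beta)$ by (5), and $\Phi^{-1}(p)\le o(\sqrt d)$ by (4). Hence $\Phi^{-1}(g(b'))\le-c\sqrt d$. $\square$

**Lemma 8.** *Every sequence satisfying (4) has a subsequence along which, for some $\mu\ge1$ with $a\mu(\mu-1)<1$,*
$$
R(\mu)\le\liminf\frac{\log n}d,\qquad-\frac{\log p}d\to D(\mu),\qquad\liminf\int h_P\,dm\ge\sqrt{1-e^{-2R(\mu)}} .
$$

*Proof.* The triples $(\mu_i,s_i,M_i)$ lie in a fixed bounded set. Cover it by $O(d^3)$ cubes of side $1/d$, and keep only the indices of $B$ that belong to a cube of largest total weight. The smaller set, which we still call $B$, has weight at least $e^{-o(d)}$.

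Choose a random index $K\in B$ with probabilities proportional to $\pi_i$. Given $K$, choose $Y$ with law $\nu_K$. We pass to a subsequence along which
$$
(\mu_i,s_i,M_i)\to(\mu,s,M)\ \text{ uniformly on }B,\qquad N(Y)\to N .
$$
The cells have disjoint interiors, so $\operatorname{ent}(Y)$ is the mean of $\operatorname{ent}(\nu_K)$ plus the entropy of $K$. Also $\mathbb E|Y|^2/d\to v:=s+a\mu^2$. Thus
$$
0<M\le s\le1,\qquad s\le\mu,\qquad M\le N\le v,\qquad\tfrac12\log\frac NM\le\liminf\frac{\log n}d. \tag{16}
$$

The density of $Y$ is proportional to $\rho$ on $\bigcup_{i\in B}V_i$. The integral of $\rho$ over this union is $pe^{-o(d)}$, and its integral over $\mathbb R^d$ is $p$. By Lemma 2(iii), every random vector $Y'$ satisfies
$$
\operatorname{ent}(Y')+\mathbb E\log\rho(Y')\le\operatorname{ent}(Y)+\mathbb E\log\rho(Y)+o(d).
$$
Since $\Delta_K(Y)=0$, this means
$$
0\le\mathbb E\Delta_K(Y')\le\operatorname{ent}(Y)-\operatorname{ent}(Y')+\tfrac12\mathbb E|Y'-x_K|^2-\tfrac12\mathbb E|Y-x_K|^2+o(d). \tag{17}
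$$
We apply (17) to three choices of $Y'$.

*First, let $Y'=rY$ with $r>0$.* Dividing by $d$ and passing to the limit gives
$$
0\le-\log r+\tfrac12(r^2-1)v-(r-1)a\mu .
$$
There is equality at $r=1$, so the derivative vanishes there and $v=1+a\mu$. Hence $s=1-a\mu(\mu-1)$. Since $0<s\le1$ and $\mu>0$, we get $\mu\ge1$. So (2) holds with $k=(\mu-s)/s$. By Lemma 6, $k_i\le k+o(1)$ on $B$.

*Second, let $Y'=Y+\sqrt t\,Z$ with $t>0$.* From (14), (17) and the entropy power inequality we get
$$
\mathbb E\,T_K(Y')\le\frac d2\Big(t-\log\big(1+\tfrac tN\big)\Big)+o(d).
$$
Let $q>k$. Conditionally on $K=i$, apply Lemma 2(iii) to the function $\varphi(y-x_i)e^{-qT_i(y)}$, and bound its integral by Lemma 7(i). Subtract the identity $\operatorname{ent}(\nu_i)+\mathbb E_i\log\varphi(y-x_i)=\log p$ and use the entropy power inequality again. This yields
$$
\frac d2\Big(\log\big(1+\tfrac t{M_i}\big)-t\Big)\le q\,\mathbb E\big[T_i(Y')\mid K=i\big]+O(1).
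$$
Average over $i$ and let $d\to\infty$. Then divide by $t$, and let $t\to0$ and $q\to k$. We obtain
$$
\frac1M+\frac kN\le1+k=\frac1s+\frac kv .
$$
By (16) it follows that $M=s$, and that $N=v$ if $k>0$. In particular (6) gives $-\frac1d\log p\to D(\mu)$.

*Third, suppose $k=0$.* Then $\mu=s=M=1$, $v=1+a$ and $p=e^{-o(d)}$. Take $\tau,\lambda,\alpha$ as in Lemma 7(ii), and let
$$
Y'=(1-\tau)Y+\sqrt t\,Z,\qquad t=\lambda^2-(1-\tau)^2 .
$$
Since $\nu_i\le\gamma_i/p$, the law of $Y'$ given $K=i$ is at most $1/p$ times the law of $(1-\tau)x_i+\lambda Z$. By Lemma 7(ii), $T_K(Y')>\alpha$ with probability $1-o(1)$. So (14) gives
$$
\mathbb E\Delta_K(Y')\ge\tau(1-\tau)ad-o(d).
$$
We have $\mathbb E|Y-x_K|^2/d\to1$ and $\mathbb E|Y'-x_K|^2/d\to(1+\tau a)^2+\tau^2a$. The limit of $t$ is $2\tau(1+a)+O(\tau^2)$. Hence (17) and the entropy power inequality give, in the limit,
$$
\tau(1-\tau)a\le-\tau\Big(\frac{1+a}N-1\Big)+\tau a+O(\tau^2).
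$$
Letting $\tau\to0$ we get $N\ge1+a=v$.

In all cases, therefore, $M=s$ and $N=v$, and (16) gives the bound on $R(\mu)$.

Finally, $N=v$ and $\mathbb E|Y|^2/d\to v$ imply that the relative entropy of $Y$ with respect to $\sqrt v\,Z$ is $o(d)$. The function $h_P$ is $1$-Lipschitz, so by Lemma 2(iv)
$$
\sqrt v\ \mathbb E\,h_P(Z)\ge\mathbb E\,h_P(Y)-o(\sqrt d)\ge\mathbb E\langle Y,x_K/\beta\rangle-o(\sqrt d)=\big(\mu\sqrt a-o(1)\big)\sqrt d .
$$
Since $a\mu^2/v=1-s/v=1-e^{-2R(\mu)}$, the last assertion follows. $\square$

*Proof of Theorem 1.* (i) If the assertion fails, there is a sequence of locally optimal codes with $d\to\infty$, $n\le e^{Rd}$ and $1-p\ge e^{-o(d)}$. Here $n\ge2$, because $p=1$ for $n=1$. Lemma 8 gives $R_0\le R(\mu)\le R$ for some $\mu\ge1$, a contradiction.

(ii) By Lemma 3, every sequence of codes of rate $R=R(\mu)$ satisfies
$$
\liminf\Big(-\frac1d\log p\Big)\ge D(\mu)>0. \tag{18}
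$$
A spherical cap $\{u:\langle u,u_0\rangle\ge t\}$ with $0<t<1$ has measure at most $(1-t^2)^{(d-1)/2}$. So every such sequence also satisfies
$$
\limsup\int h_P\,dm\le\sqrt{1-e^{-2R}}. \tag{19}
$$
This proves the last sentence of the theorem.

By (18), the codes $X_d$ satisfy (4). Apply Lemma 8 to an arbitrary subsequence, and let $\mu'$ be the number that it provides. From $R(\mu')\le R(\mu)$ we get $\mu'\le\mu$. From (18) we get $D(\mu')\ge D(\mu)$, and so $\mu'=\mu$. By Lemma 8 and (19), both asserted limits hold along a further subsequence. Hence they hold for the whole sequence. $\square$

## References

[AA] E. Agrell and B. Allen, *On the best lattice quantizers*, IEEE Transactions on Information Theory **69** (2023); arXiv:2202.09605.

[Ar] S. Arimoto, *On the converse to the coding theorem for discrete memoryless channels*, IEEE Transactions on Information Theory **19** (1973), 357–359.

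[Ba] A. V. Balakrishnan, *A contribution to the sphere-packing problem of communication theory*, Journal of Mathematical Analysis and Applications **3** (1961), 485–506.

[Ca] L. A. Caffarelli, *Monotonicity properties of optimal transportation and the FKG and related inequalities*, Communications in Mathematical Physics **214** (2000), 547–563.

[CT] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, second edition, Wiley, 2006.

[E] A. Ehrhard, *Symétrisation dans l'espace de Gauss*, Mathematica Scandinavica **53** (1983), 281–301.

[GHK] Y. Gorodzha, S. Hoehner and G. Kur, *Approximating the Euclidean ball by polytopes: surprising rates in high dimensions*, arXiv:2610.34651.

[GRS] Y. Gordon, S. Reisner and C. Schütt, *Umbrellas and polytopal approximation of the Euclidean ball*, Journal of Approximation Theory **90** (1997), 9–22.

[KMT] J. Kitagawa, Q. Mérigot and B. Thibert, *Convergence of a Newton algorithm for semi-discrete optimal transport*, Journal of the European Mathematical Society **21** (2019), 2603–2651.

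[MS] P. Mankiewicz and C. Schütt, *On the Delone triangulation numbers*, Journal of Approximation Theory **111** (2001), 139–142.

[O] Y. Oohama, *The optimal exponent function for the additive white Gaussian noise channel at rates above the capacity*, Proceedings of the IEEE International Symposium on Information Theory, 2017.

[PY] G. Pagès and J. Yu, *Pointwise convergence of the Lloyd algorithm in higher dimension*, arXiv:1401.0192.

[Pr] A. Prékopa, *On logarithmic concave measures and functions*, Acta Scientiarum Mathematicarum (Szeged) **34** (1973), 335–343.

[Sh] C. E. Shannon, *Probability of error for optimal codes in a Gaussian channel*, Bell System Technical Journal **38** (1959), 611–656.

[T] M. Talagrand, *Transportation cost for Gaussian and other product measures*, Geometric and Functional Analysis **6** (1996), 587–600.

[ZF] R. Zamir and M. Feder, *On lattice quantization noise*, IEEE Transactions on Information Theory **42** (1996), 1152–1159.
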